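\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem*{MT}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[]{The Lookup Conjecture for non-compact triangle groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the Lookup Conjecture of Boe and Graham for all Coxeter groups of rank three with an infinite label. We deduce it for every Kac--Moody group whose connected $2$-spherical subdiagrams are of finite type or simply laced.
\end{abstract}
\maketitle

\section{Introduction}

Kazhdan--Lusztig polynomials are defined by a long recursion, and little about them is directly visible in the Bruhat order. An exception is the equation $P_{x,w}=1$, which for a Kac--Moody Weyl group says that the Schubert variety $X_w$ is rationally smooth at $x$. By a theorem of Carrell and Peterson it can be decided by counting edges in the Bruhat graph. One has to count, however, at every vertex of $[x,w]$, and there can be exponentially many.

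\subsection{The Lookup Conjecture}

Let $(W,S)$ be a Coxeter system of finite rank with set of reflections $T$. Its \emph{labels} are the orders of the products of two distinct elements of $S$. For $x\le w$ we set
$$
E(x,w)=\{\tau\in T\mid \tau x\le w\},\qquad \delta(x,w)=|E(x,w)|-\ell(w).
$$
The Carrell--Peterson criterion states that $P_{x,w}=1$ if and only if $\delta(g,w)=0$ for all $g\in[x,w]$. Deodhar showed in \cite{De} that in type $A$ it suffices to test $g=x$. This fails in general, and in 2003 Boe and Graham proposed the following substitute (cf.~\cite{BG1}).

\begin{conjecture}\label{conj}
Suppose that $\delta(x,w)=0$, and that $\delta(\tau x,w)=0$ for all $\tau\in T$ with $x<\tau x\le w$. Then $P_{x,w}=1$.
\end{conjecture}

They stated it for finite Weyl groups. Graham and Li took it up in the Kac--Moody setting and treated the spiral elements of type $\widetilde A_2$ (cf.~\cite{GL}), and Boe and Graham completed this type in \cite{BG2}.

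\subsection{The conjecture as a rank three problem}

Recently Gaetz and Gao showed in \cite{GG} that for crystallographic $W$ it is enough to verify the conjecture in the reflection subgroups of rank three. This settles it for finite Weyl groups and in type $\widetilde A_n$. Other infinite groups contain further triangle groups, and these are left open in \cite{GG}.

\subsection{The non-compact case}

We settle all triangle groups with an infinite label, crystallographic or not.

\begin{MT}
Let $(W,S)$ be a Coxeter system of rank three, one of whose labels is $\infty$. Then Conjecture~\ref{conj} holds for $W$. If no label equals $2$, then already $\delta(x,w)=0$ implies $P_{x,w}=1$.
\end{MT}

The second statement can fail in the presence of a label $2$ (cf.~Example~\ref{ex}). Recall that a Coxeter system is \emph{crystallographic} if its labels lie in $\{2,3,4,6,\infty\}$, i.e.~if it belongs to a Kac--Moody group. It is \emph{$2$-spherical} if its labels are finite, and \emph{simply laced} if they lie in $\{2,3\}$. The Main Theorem has the following consequence.

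\begin{theorem}\label{KM}
Let $(W,S)$ be crystallographic. Conjecture~\ref{conj} holds for $W$ unless $W$ has a reflection subgroup of rank three with labels
$$
\begin{gathered}
(2,3,6),\ (2,4,4),\ (2,4,6),\ (2,6,6),\\
\text{or}\quad (i,j,k)\ne(3,3,3)\ \text{ with } i,j,k\in\{3,4,6\}.
\end{gathered}
$$
In particular, it holds if each irreducible $2$-spherical standard parabolic subgroup of $W$ is finite or simply laced.
\end{theorem}

This falls short of the conjecture for all Kac--Moody groups. Our proof does not reach the thirteen triangle groups listed, among which are $\widetilde C_2$ and $\widetilde G_2$.

\subsection{Arcs on dihedral cosets}

A coset of a standard parabolic subgroup of rank two is a cycle or a line. The elements of the coset at which a given reflection contributes an edge form an arc, so $\delta$ counts arcs. We remove the last letter $s$ of $w$ and look at such a coset through $x$. If the coset is not entirely below $ws$, we can argue by induction. Otherwise the infinite label produces many short arcs, and $\delta=0$ determines the last part of $w$.

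Induction along parabolic decompositions was used by Richmond and Slofstra to study rationally smooth elements (cf.~\cite{RS}). Degrees are compared along dihedral cosets in \cite{GG} as well.

\subsection{Contents}

Section~\ref{graphs} collects the results that we quote. In Section~\ref{cosets} we introduce arcs and the counting formula. Section~\ref{full} treats cosets that lie entirely below $ws$, and in Section~\ref{proof} we prove the Main Theorem. Section~\ref{appl} contains the application to Kac--Moody groups.

\section{Bruhat graphs and Kazhdan--Lusztig polynomials}\label{graphs}

In this section $(W,S)$ is arbitrary. A general reference is \cite{BB}.

\subsection{Notation}

We call $s\in S$ a \emph{descent} of $g$ if $gs<g$. For $J\subset S$ let $W^J$ be the set of elements with no descent in $J$, and let $w_J$ be the longest element of $W_J$ if this group is finite. We write $W_{st}$ for $W_{\{s,t\}}$. If $g$ has two descents $s$ and $t$, then $W_{st}$ is finite and $g$ is the largest element of $gW_{st}$.

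The Demazure product is characterized by $[e,v*v']=[e,v]\cdot[e,v']$. We often use the lifting property: if $g\le w$ and $s$ is a descent of $w$, then $gs\le w$, and the smaller of $g$ and $gs$ lies below $ws$. We also use that the projection $W\to W^J$ preserves the order.

\subsection{Counting edges}

\begin{theorem}\label{facts}
Let $x\le w$.
\begin{enumerate}
\item \textup{(\cite{Dy})} We have $\delta(x,w)\ge0$.
\item \textup{(\cite{EW})} The polynomial $P_{x,w}$ has non-negative coefficients. The basis $C_w=\sum_gP_{g,w}(1)\,g$ of $\mathbb Z[W]$ has non-negative structure constants.
\item \textup{(\cite{Ca}, together with (2))} We have $P_{x,w}=1$ if and only if $\delta(g,w)=0$ for all $g\in[x,w]$.
\end{enumerate}
\end{theorem}

We refer to (1) as Deodhar's inequality. By (3), $P_{x,w}=1$ implies $P_{g,w}=1$ for all $g\in[x,w]$.

Let $s$ be a descent of $w$. Then $E(g,w)=E(gs,w)$ and $P_{g,w}=P_{gs,w}$. For a reflection $\tau\ne xsx^{-1}$ we have $\tau x>x$ if and only if $\tau xs>xs$. So the hypothesis and the conclusion of Conjecture~\ref{conj} are unchanged if we replace $x$ by $xs$.

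\begin{lemma}\label{descent}
Let $s$ be a descent of $x$ and of $w$, and suppose that $P_{xs,ws}=1$. Assume that $x\not\le ws$, or that there is $z\in[x,ws]$ with $\ell(z)=\ell(w)-2$ and $zs<z$. Then $P_{x,w}=1$.
\end{lemma}

\begin{proof}
With $v=ws$, the recursion of \cite{KL} reads
$$
P_{x,w}=P_{xs,v}+qP_{x,v}-\sum_{x\le z<v,\ zs<z}\mu(z,v)\,q^{(\ell(w)-\ell(z))/2}P_{x,z}.
$$
In the first case only $P_{xs,v}$ survives. In the second case $P_{x,v}=1$, and the given $z$ contributes $qP_{x,z}$ to the sum. By positivity, $P_{x,w}\le 1+q-q$ coefficientwise.
\end{proof}

\section{Dihedral cosets}\label{cosets}

In this section $(W,S)$ is still arbitrary. We fix $J=\{s,t\}\subset S$ and denote by $m$ the order of $st$.

\subsection{Fibres}

Let $p$ be a coset in $W/W_J$ and $p_0$ its smallest element. An \emph{$s$-pair} is a set $\{g,gs\}$. The $s$-pairs and $t$-pairs in $p$ are the edges of a cycle of length $2m$, or of a line if $m=\infty$. An \emph{arc} is a connected subset of this graph.

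The \emph{fibre} of $w$ over $p$ is $F(p,w)=p\cap[e,w]$. If it is not empty, then it equals $p_0[e,A]$ for a unique $A\in W_J$ (cf.~\cite{Ma}), which we call its \emph{type}. A fibre is an arc. For $A\ne e$ it has $2\ell(A)$ elements and is stable under right multiplication by the descents of $A$. If $A\ne e,w_J$, then its two ends are $p_0A$ and $p_0A^-$, where $A^-$ is $A$ with its first letter removed.

For $A,B\in W_J\setminus\{e\}$ we have
\begin{equation}\label{dem}
\ell(A*B)=\min\bigl(m,\ \ell(A)+\ell(B)-\varepsilon\bigr),
\end{equation}
where $\varepsilon=1$ if the last letter of $A$ is the first letter of $B$, and $\varepsilon=0$ otherwise. For $w_J$ either reduced word may be used.

\subsection{The counting formula}

Let $T_p$ be the set of reflections $\tau$ with $\tau p=p$. Any other reflection either lowers all elements of $p$ or raises all of them. We denote these two sets by $T_p^-$ and $T_p^+$. Note that $|T_p^-|=\ell(p_0)$. Distinct reflections outside $T_p$ map $p$ to distinct cosets, since they move a point of the Tits cone with stabilizer $p_0W_Jp_0^{-1}$ in distinct directions.

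For $\tau\in T_p^+$ and $y\in W$ we set
$$
K_\tau(y)=\{h\in p\mid \tau h\le y\}=\tau F(\tau p,y).
$$
This is a possibly empty arc inside $F(p,y)$. For $X\subset p$ we let $N_y(X)$ be the number of $\tau\in T_p^+$ for which $K_\tau(y)$ meets $X$.

\begin{lemma}\label{count}
Let $B\in W_J$ and suppose that $F(p,y)$ has type $A$. Then $F(p,y*B)$ has type $A*B$, and for $g\in F(p,y*B)$ we have
$$
|E(g,y*B)|=\ell(p_0)+\ell(A*B)+N_y\bigl(g[e,B^{-1}]\bigr).
$$
\end{lemma}

\begin{proof}
Both claims follow from $[e,y*B]=[e,y]\cdot[e,B]$. All of $T_p^-$ lies in $E(g,y*B)$. The reflections in $T_p$ map $g$ bijectively onto the elements of $p$ of the opposite parity, and $\ell(A*B)$ of these lie in the fibre. For $\tau\in T_p^+$ we have $\tau g\le y*B$ if and only if $\tau h\le y$ for some $h\in g[e,B^{-1}]$.
\end{proof}

\subsection{Producing edges}

\begin{lemma}\label{pencil}
Let $t$ be a descent of $v$, and suppose that $gW_{st}$ meets $[e,v]$ but is not contained in it. Then there is a reflection $\tau\in gW_{st}g^{-1}$ with $\tau g\le v$ and $\tau gs\not\le v$. If $g\le v$, then $\tau\neq gsg^{-1}$.
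\end{lemma}

\begin{proof}
The finite set $X=gW_{st}\cap[e,v]$ is a union of $t$-pairs, so it has equally many elements of each parity. Suppose that $hs\in X$ for all $h\in X$ of the parity opposite to $g$. Then $X$ is also a union of $s$-pairs, so it is the whole coset. Hence some such $h$ has $hs\notin X$, and we take $\tau=hg^{-1}$. The last claim is clear.
\end{proof}

\section{Full cosets}\label{full}

In this section and the next we let $S=\{a,b,c\}$, where $ac$ has infinite order. We denote by $m$ and $n$ the orders of $ab$ and $bc$. If $m=n=2$, then $W$ is a product of two groups of rank at most two and $\delta$ vanishes identically, so we exclude this case. Note that no element has both $a$ and $c$ as descents.

\begin{definition}
If $m,n\ge3$, we call a pair $x\le w$ \emph{good} if $\delta(x,w)=0$. Otherwise we call it \emph{good} if it satisfies the hypothesis of Conjecture~\ref{conj}.
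\end{definition}

We are going to prove that $P_{x,w}=1$ for good pairs by induction on $\ell(w)$. So whenever we consider a pair $(x,w)$, we assume this for all good pairs $(x',w')$ with $\ell(w')<\ell(w)$.

\subsection{The setting}

Let $J=\{a,b\}$ and suppose that $m<\infty$. Everything below also applies with the roles of $a$ and $c$ exchanged.

\begin{definition}\label{deffull}
Let $(x,w)$ be good and let $s\in J$ be a descent of $x$ and of $w$. Set $o=xW_J$, write $w=yB$ with $y\in W^J$ and $B\in W_J$, and let $A$ be the type of $F=F(o,y)$. We say that $(x,w)$ is \emph{full} for $(J,s)$ if $o\subset[e,ws]$ and $A$ and $B$ have length at least $2$.
\end{definition}

The condition $o\subset[e,ws]$ means that $A*(Bs)=w_J$. So it implies $\ell(A)+\ell(B)>m$, and $\ell(A)\ge2$ is automatic if $B\ne w_J$.

For the rest of this section we fix a full pair. We set
$$
\alpha=\ell(A),\quad\beta=\ell(B),\quad k=\alpha+\beta-m\ge1,\quad D=\ell(y)-\ell(o_0).
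$$
For $g\in W$ let $\Omega_g=g[e,B^{-1}]$, and put $\Omega=\Omega_x$ and $\Phi=\Omega\cap F$. As $|F|=2\alpha$ and $|\Omega|=2\beta$, we have $|\Phi|\ge2k$. Write $N=N_y$ for the count on $o$. Lemma~\ref{count}, applied to $w$, $y$ and $yb$, gives
\begin{align}
N(\Omega)&=D-\alpha+k,\label{N1}\\
N(\{g\})&=D-\alpha+\delta(g,y)&&\text{for }g\in F,\label{N2}\\
N(\{g,gb\})&\ge D-\alpha+1&&\text{for }g\in F,\text{ if }Ab<A.\label{N3}
\end{align}

\subsection{Removing the letter $c$}

\begin{lemma}\label{position}
Let $p$ be a coset in $W/W_J$. If $g\in p$ has the descent $c$, then $g\in\{p_0,p_0b\}$.
\end{lemma}

\begin{proof}
Otherwise, as $a$ is not a descent of $g$, we have $gba<gb<g$. Then $g$ is the largest element of $gW_{bc}$, so $gb$ has the descents $c$ and $a$. This is impossible.
\end{proof}

Since $\alpha\ge2$ we have $y\ne e$, so the only descent of $y$ is $c$. Put $y'=yc$. An element that is below $y$ but not below $y'$ has the descent $c$. So Lemma~\ref{position} shows that
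\begin{equation}\label{change}
F(p,y)=F(p,y')\quad\text{or}\quad F(p,y)\subset\{p_0,p_0b\}.
\end{equation}
In particular $F(o,y')=F$, so $y'\ne e$, and $y'$ has a descent in $J$. Hence each non-empty fibre of $y'$ has at least two elements, and by \eqref{change} it equals the corresponding fibre of $y$.

We call $\tau\in T_p^+$ \emph{new} if $K_\tau(y')=\emptyset\ne K_\tau(y)$. The arc $K_\tau(y)$ of a new reflection lies in a $b$-pair. For all other $\tau\in T_p^+$ we have $K_\tau(y)=K_\tau(y')$.

Write $y'=y_1B_1$ with $y_1\in W^J$ and $e\ne B_1\in W_J$, and put $\beta_1=\ell(B_1)$. If $A_0$ is the type of $F(o,y_1)$, then $A=A_0*B_1$. So $B_1$ is a suffix of $A$, and $m=\ell(A*B)\le\alpha-\beta_1+\ell(B_1*B)$. Hence
\begin{equation}\label{kappa}
\kappa:=\ell(w)-\ell(y'*B)=1+\beta_1+\beta-\ell(B_1*B)\le k+1.
\end{equation}
Suppose that $F(p,y')\ne\emptyset$ and $g\in F(p,w)$. Let $\nu(g)$ be the number of new $\tau\in T_p^+$ whose arc meets $\Omega_g$. Lemma~\ref{count} yields
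\begin{equation}\label{new}
\delta(g,w)=\delta(g,y'*B)+\nu(g)-\kappa.
\end{equation}
So $\nu(g)\le\kappa$ whenever $\delta(g,w)=0$.

\subsection{Short arcs}

Let $h\in F(p,y')$. The coset $hW_{ac}$ is infinite, so Lemma~\ref{pencil} provides a reflection $\tau_h\in hW_{ac}h^{-1}$ with
$$
\tau_hh\le y,\qquad\tau_hha\not\le y,\qquad \tau_h\ne hah^{-1}.
$$
As $W_{ac}\cap W_{ab}=\{e,a\}$, we have $\tau_h\notin T_p$. If $ha\le y$, then $\tau_h$ raises $ha$, so $\tau_h\in T_p^+$.

\begin{lemma}\label{short}
\begin{enumerate}
\item If $y'a<y'$, then $\tau_h$ is new and $h\in K_{\tau_h}(y)\subset\{h,hb\}$.
\item If $n\ge3$, $h\in F$ and $h\ne o_0b$, then $\tau_h\in T_o^+$ and $h\in K_{\tau_h}(y)\subset\{h,hb\}$.
\item If $hb\le y'$ and $\tau_h=\tau_{hb}$, then $n=2$ and $\tau_h=hch^{-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Ad (1): We have $ha\le y'$, so $\tau_h\in T_p^+$. The arc of $\tau_h$ contains $h$ but not $ha$, whereas $K_{\tau_h}(y')$ is a union of $a$-pairs. So $\tau_h$ is new.

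Ad (2): Put $g=\tau_hh$. We first show that $g>h$. We know this if $ha\le y$. Otherwise $ha>h$, and $h\ne o_0$ because $\alpha\ge2$. Then $hc>h$ by Lemma~\ref{position}, so $h$ is the smallest element of $hW_{ac}$, and again $g>h$. Thus $\tau_h\in T_o^+$, and $g$ is not minimal in $hW_{ac}$. As $ga>g$, it has the descent $c$.

Suppose that $gb<g$. Then $g$ is the largest element of $gW_{bc}$. Since $n\ge3$, $gc$ has the descent $b$ and $gcb$ has the descent $c$. If $gc$ also had the descent $a$, then so would $gcb$, which is impossible. So $gc$ is minimal in $hW_{ac}$, and $h<g$ forces $h=gc$. Now $hb<h$ and $hb$ has the descent $c$, so $hb=o_0$ by Lemma~\ref{position}. This was excluded.

Hence $g\in W^J$. As $ga\not\le y$, the fibre of $y$ over $gW_J$ lies in $\{g,gb\}$.

Ad (3): The reflection $h^{-1}\tau_hh$ lies in $W_{ac}\cap bW_{ac}b$. This group is generated by those elements of $\{a,c\}$ that commute with $b$ (cf.~\cite[Lemma~2.25]{AB}). There is at most one such element, and $h^{-1}\tau_hh\ne a$.
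\end{proof}

\subsection{The case $n\ge3$}

\begin{proposition}\label{large1}
Suppose that $n\ge3$. Then $m\ge3$, $k=1$, $A\cdot Bs=w_J$, $x=o_0w_J$, $\Phi=\{o_0A,o_0A^-\}$ and $P_{xs,ws}=1$.
\end{proposition}

\begin{proof}
We claim that $|\Phi|\le k+1$. If $y'a<y'$, then the $\tau_h$ with $h\in\Phi$ are new and distinct by Lemma~\ref{short}, so $|\Phi|\le\nu(x)\le\kappa\le k+1$.

Otherwise $y'b<y'$, so $Ab<A$. Choose $g\in\Phi$, with $g=o_0b$ if possible. The $\tau_h$ with $h\in\Phi\setminus\{g,gb\}$ are distinct, and their arcs meet $\Omega$ but avoid $\{g,gb\}$. We use \eqref{N3} if $gb\in\Phi$ and \eqref{N2} if not. In both cases we obtain $N(\Omega)\ge D-\alpha+|\Phi|-1$, and \eqref{N1} proves the claim.

As $|\Phi|\ge2k$, we get $k=1$ and $|\Phi|=2$. So $\alpha+\beta=m+1$, which gives $\alpha,\beta<m$ and $m\ge3$. Moreover, $A*(Bs)=w_J$ is now a reduced product, so the last letter of $A$ differs from the first letter of $B$.

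The arcs $F$ and $\Omega$ cover $o$. One of them is a union of $a$-pairs and the other is a union of $b$-pairs. Hence $\Omega$ consists of $o\setminus F$ and one more element on each side. So $\Phi$ consists of the two ends $h_1=o_0A$ and $h_2=o_0A^-$ of $F$. The middle pair of $\Omega$ is $\{x,xs\}$, and the middle pair of $o\setminus F$ contains $o_0w_J$. So $x=o_0w_J$.

Since $2\le\alpha<m$, the elements $h_1$ and $h_2$ do not form a $b$-pair. By Lemma~\ref{short}(2), the arc of $\tau_{h_1}$ meets $\Omega$ only in $h_1$. Now $h_1^{-1}xs=B\not\le Bs$, so $h_1\notin xs[e,(Bs)^{-1}]$. Hence $\tau_{h_1}$ lies in $E(xs,w)$ but not in $E(xs,ws)$, and $\delta(xs,ws)=0$. As $m,n\ge3$, the pair $(xs,ws)$ is good, and $P_{xs,ws}=1$ by induction.
\end{proof}

\begin{proposition}\label{large2}
If $n\ge3$, then $P_{x,w}=1$.
\end{proposition}

\begin{proof}
We keep the notation of the last proof. The arc of $\tau_{h_1}$ avoids $h_2$, so $N(\{h_2\})<N(\Omega)$. From $\delta(x,ws)=0$ and Lemma~\ref{count} we get $N(x[e,(Bs)^{-1}])=N(\Omega)-1$, so also $N(\{h_1\})<N(\Omega)$. By \eqref{N1} and \eqref{N2}, $\delta(h,y)=0$ for both $h\in\Phi$.

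We claim that each $h\in\Phi$ lies on the arc of a new reflection. If $y'a<y'$, this is Lemma~\ref{short}(1). So let $y'b<y'$. As $F(o,y)=F(o,y')$, it suffices to show that $E(h,y)\ne E(h,y')$.

If $hW_{bc}\not\subset[e,y']$, then Lemma~\ref{pencil} gives $\tau$ with $\tau hc\le y'$ and $\tau h\not\le y'$. This $\tau$ lies in $E(h,y)\setminus E(h,y')$. If $hW_{bc}\subset[e,y']$, let $h^*$ be the larger of $h$ and $hc$. The $W_{bc}$-component of $y$ ends in $bc$ and is not the longest element. So $(h^*,y)$ is full for $(\{b,c\},c)$. As $m\ge3$, Proposition~\ref{large1} applies to this pair and gives $\delta(h,y')=0$. Hence $|E(h,y')|<|E(h,y)|$, and the claim is proved.

The two new reflections are distinct, since $\Phi$ is not a $b$-pair. So $\kappa\ge\nu(x)\ge2$, i.e.~$\ell(B_1*B)<\beta_1+\beta$. The last letter of $B_1$ is that of $A$, so \eqref{dem} gives $\beta_1+\beta>m$. Hence $B_1=A$.

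Now $z=y_1w_J=y'\cdot Bs$ arises from $ws=y'c\cdot Bs$ by deleting $c$. It has length $\ell(w)-2$ and the descent $s$, and $z\ge o_0w_J=x$. So Lemma~\ref{descent} applies.
\end{proof}

\subsection{The case $n=2$}

Here $m\ge3$. As $b$ commutes with $c$ and $y\in W^J$, the element $y'$ does not have the descent $b$. So $y'a<y'$, $Aa<A$ and $B_1b>B_1$.

For $g\in F(p,w)$ with $F(p,y')\ne\emptyset$ let $\pi(g)$ be the number of $b$-pairs that meet $\Omega_g\cap F(p,y')$. By Lemma~\ref{short}(1) we have $\pi(g)\le\nu(g)$.

If $g\in o$ and $g>x$, then one of $g$ and $gs$ is an upper neighbour $\tau x$ of $x$. As $(x,w)$ is good, we deduce $\delta(g,w)=0$. Hence
\begin{equation}\label{pi}
\pi(g)\le\nu(g)\le\kappa\qquad\text{for all }g\in o\text{ with }g\ge x.
\end{equation}

\begin{lemma}\label{shape}
Suppose that $n=2$, and put $w^\circ=y_1w_J$.
\begin{enumerate}
\item We have $bB<B$, $A*b=B_1b$, $y'*B=w^\circ$ and $\kappa=\beta_1+1+\beta-m$.
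\item We have $P_{o_0,w^\circ}=1$, and equality holds throughout \eqref{pi}.
\item There is no $h\in\Omega$ with $hc\le y'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Ad (1): Suppose that $bB>B$, and let $g=o_0w_J$. Then $\Omega_g\cap F$ is a proper subset of $o$ and a union of at least $k$ $a$-pairs. A component made of $j$ such pairs meets $j+1$ $b$-pairs, and different components meet different $b$-pairs.

If $A=w_J$, this gives $\pi(g)=\beta+1$. But $\ell(B_1*B)\ge\ell(B_1b)=\beta_1+1$, so $\kappa\le\beta$. If $A\ne w_J$, then $A*(Bs)=w_J$ and \eqref{dem} give $k\ge2$. The set $\Omega_g$ contains $o_0h$ whenever $\ell(h)>m-\beta=\alpha-k$. So it contains both ends of $F$, but it does not contain $o_0$. Hence $\Omega_g\cap F$ has at least two components, and $\pi(g)\ge k+2>\kappa$. Both cases contradict \eqref{pi}, so $bB<B$.

Now $\Omega$ consists of $\beta$ of the $m$ $b$-pairs in $o$, and $F$ meets $\ell(A*b)$ of them. So
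$$
\kappa\ge\pi(x)\ge\ell(A*b)+\beta-m.
$$
The right hand side is $k+1$ if $A\ne w_J$ and $\beta$ if $A=w_J$, so $\kappa\ge2$. As $\ell(B_1*B)=\min(m,\beta_1+\beta)$, we get $B_1*B=w_J$ and $\kappa=\beta_1+1+\beta-m$. The displayed inequality now reads $\ell(A*b)\le\beta_1+1$, so $A*b=B_1b$.

Ad (2): Let $g\le w^\circ$ lie in the coset $p$. Then $F(p,y')$ contains $p_0[e,B_1]$, which meets $\beta_1+1$ $b$-pairs. So $\pi(g)\ge\kappa$. This gives equality in \eqref{pi}, and \eqref{new} gives $\delta(g,w^\circ)\le\delta(g,w)$. Hence $(x,w^\circ)$ is good. By induction $P_{o_0,w^\circ}=P_{x,w^\circ}=1$.

Ad (3): Suppose that $h\in\Omega$ and $hc\le y'$. Then $h\le y$, so $h\in\Phi$. Assume first that $hb\in F$, so that $hb\in\Phi$. As $\pi(x)=\nu(x)$, we must have $\tau_h=\tau_{hb}$. By Lemma~\ref{short}, the reflection $hch^{-1}$ is new, contrary to $hc\le y'$.

Hence $hb\notin F$. Then $A\ne w_J$, so $A=B_1$ by (1), and $h$ is one of $o_0A$ and $o_0A^-$. Both have the descent $a$ and not the descent $b$. By Lemma~\ref{position} we have $hc>h$ and $hcb=hbc>hb$, so $hc\in W^J$. From $hc\le y_1B_1$ we therefore get $h\le y_1$. So the second letter of $A$ occurs in $A_0$. This contradicts $A_0*A=A_0*B_1=A$.
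\end{proof}

\begin{proposition}\label{commuting}
If $n=2$, then $P_{x,w}=1$.
\end{proposition}

\begin{proof}
Put $\sigma=B_1cB=(B_1b)\,c\,(bB)$. Both products are reduced, and so is $w=y_1\sigma$. Let $I\subset J$ be the set of left descents of $B_1b$. These are left descents of $\sigma$ as well. From $A_0*(B_1b)=A*b=B_1b$ we get $A_0\in W_I$. So $y_2=y_1w_I$ satisfies $y_2*\sigma=w$ and $F(o,y_2)=o_0W_I$. Write $x=o_0x_J$. We show that
\begin{enumerate}
\item $P_{o_0,y_2}=1$,
\item $P_{x_J,\sigma}=1$,
\item $P_{x,w}(1)\le P_{o_0,y_2}(1)\,P_{x_J,\sigma}(1)$.
\end{enumerate}

Ad (1): Let $g\in[o_0,y_2]$ lie in the coset $p$. As $p_0\ge o_0$, the type of $F(p,y_2)$ is at most $w_I$, whereas $F(p,w^\circ)=p$. Since $y_2\le w^\circ$, Lemma~\ref{shape}(2) gives
$$
|E(g,y_2)|\le|E(g,w^\circ)|-m+\ell(w_I)=\ell(y_2).
$$

Ad (2): The cosets that meet $[e,\sigma]$ are $W_J$ and the cosets $hcW_J$ with $h\le B_1$ and $hb>h$. There is one such $h$ of each length $0,\dots,\beta_1$. The fibre of $\sigma$ over $hcW_J$ has type $B$. So for $g\le\sigma$ in this coset we have
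$$
|E(g,\sigma)|\le(\ell(h)+1)+\beta+(\beta_1-\ell(h))=\ell(\sigma),
$$
where the last summand counts the higher cosets.

Now let $g\in W_J$ with $g\ge x_J$. The only reflection that maps $W_J$ to $hcW_J$ is $hch^{-1}$, and its arc for $B_1c$ is $\{h,hb\}\cap[e,B_1]$. By Lemma~\ref{count} and Lemma~\ref{shape},
$$
|E(g,\sigma)|=m+\pi(o_0g)=m+\kappa=\ell(\sigma).
$$
So $\delta(g,\sigma)=0$ on all of $[x_J,\sigma]$.

Ad (3): The product $C_{y_2}C_\sigma$ is supported on $[e,w]$. It contains $w$ at least $|W_I|$ times, as $w=(y_1\omega)(\omega^{-1}\sigma)$ for $\omega\in W_I$. By Theorem~\ref{facts}(2),
$$
|W_I|\,P_{x,w}(1)\le\sum_{x=x_1x_2}P_{x_1,y_2}(1)\,P_{x_2,\sigma}(1),
$$
where $x_1\le y_2$ and $x_2\le\sigma$. Suppose that $x_2\notin W_J$ in some summand. Write $x_1=x_1'\omega$ with $x_1'\le y_1$ and $\omega\in W_I$. Then $\omega x_2\le\sigma$, so $\omega x_2=g\,c\,g'$ with $g\le B_1$ and $g'\le B$. The element $h=xg'^{-1}$ lies in $\Omega$, and $hc=x_1'g\le y'$. This contradicts Lemma~\ref{shape}(3).

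So $x_1\in F(o,y_2)=o_0W_I$ in all summands. There are $|W_I|$ of them, and each equals $P_{o_0,y_2}(1)P_{x_J,\sigma}(1)$.
\end{proof}

\section{Proof of the Main Theorem}\label{proof}

Let $(x,w)$ be good. We may assume that $\ell(w)\ge2$ and that each descent of $w$ is a descent of $x$.

\begin{lemma}\label{notfull}
Let $s$ be a descent of $w$ and $t$ a descent of $ws$. If $xW_{st}\not\subset[e,ws]$, then $P_{xs,ws}=1$.
\end{lemma}

\begin{proof}
Let $g\in[xs,ws]$. If $gW_{st}$ were contained in $[e,ws]$, then so would be the lower coset $xW_{st}$. So Lemma~\ref{pencil}, applied to $gs$, gives $\tau$ with $\tau gs\le ws$ and $\tau g\not\le ws$. This $\tau$ lies in $E(g,w)\setminus E(g,ws)$, so $\delta(g,ws)\le\delta(g,w)$. As $(xs,w)$ is good, so is $(xs,ws)$, and the claim follows by induction.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
If $x\not\le ws$ for some descent $s$ of $w$, then Lemmas~\ref{notfull} and~\ref{descent} give $P_{x,w}=1$. So we assume that $x\le ws$ for all descents $s$ of $w$.

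\emph{Case 1: there are descents $s$ of $w$ and $t$ of $ws$ with $xW_{st}\subset[e,ws]$.} Then $W_{st}$ is finite, so we may assume that $\{s,t\}=J=\{a,b\}$. In the notation of Definition~\ref{deffull} we have $\ell(B)\ge2$.

Suppose that $\ell(A)<2$. Then $A\in J$ and $B=w_J$, so $x=o_0w_J$. Choose $s'\in J$ such that $w_Js'$ begins with $A$. Then $A*(w_Js')\ne w_J$, so $x\not\le ws'$, contrary to our assumption. Hence $(x,w)$ is full, and Propositions~\ref{large2} and~\ref{commuting} give $P_{x,w}=1$.

\emph{Case 2: there are no such descents.} Fix a descent $s$ of $w$ and a descent $t$ of $v=ws$, and put $u=xs$ and $y=vt$. By Lemma~\ref{notfull} we have $P_{u,v}=1$. The element $x$ is not the largest one in $o=xW_{st}$, so $xt>x$ and $x\le y$. If $ys<y$, then Lemma~\ref{descent} applies with $z=y$. So we suppose that $ys>y$ and derive a contradiction. The only descent of $y$ is then the third generator $r$.

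Let $A$ be the type of $F=F(o,y)$. We have $A\ne e$, and $A*t$ is not a longest element of $W_{st}$. If $As<A$, then $\ell(A*ts)=\ell(A)+2$. Lemma~\ref{count} and Deodhar's inequality then give
$$
|E(x,w)|\ge|E(x,ys)|+2\ge\ell(y)+3>\ell(w),
$$
which is false. So $At<A$, and $F$ is a proper arc that contains $xt,x,u,ut$ in this order.

As $\delta(x,w)=\delta(u,v)=0$, exactly one element of $E(x,w)=E(u,w)$ is missing from $E(u,v)$. By the proof of Lemma~\ref{notfull}, it lies in $T_o$. Hence
\begin{equation}\label{last}
E(x,v)\setminus T_o\subset E(u,v).
\end{equation}
We draw two conclusions.

First, $r$ is not a descent of $v$. Otherwise $xW_{sr}\not\subset[e,v]$, since we are in Case~2. Lemma~\ref{pencil} then gives $\tau\in xW_{sr}x^{-1}$ with $\tau x\le v$, $\tau u\not\le v$ and $\tau\ne xsx^{-1}$. This contradicts \eqref{last}.

Second, $xW_{tr}\subset[e,y]$. Otherwise Lemma~\ref{pencil} gives $\tau\in xW_{tr}x^{-1}$ with $\tau xt\le y$, $\tau x\not\le y$ and $\tau\ne xtx^{-1}$. Then $\tau\in T_o^+$. Its arc $K_\tau(y)\subset F$ contains $xt$ but not $x$, so it contains neither $u$ nor $ut$. Thus $\tau\in E(x,v)\setminus E(u,v)$, again contradicting \eqref{last}.

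In particular $W_{tr}$ is finite, so we may assume that $\{t,r\}=\{a,b\}$ and $s=c$. The pair $(xt,v)$ is good because $P_{u,v}=1$. The $W_{ab}$-component of $v$ ends in $rt$ and is not the longest element. Hence $(xt,v)$ is full for $(\{a,b\},t)$.

Let $p=xW_{ab}$. Since $x$ has the descent $c$, Lemma~\ref{position} gives $x\in\{p_0,p_0b\}$. If $n\ge3$, this contradicts Proposition~\ref{large1}, by which $xt$ is the largest element of $p$ and $m\ge3$. Now let $n=2$, and let $\tilde y$ be the smallest element of $vW_{ab}$. The type of $F(p,\tilde y)$ has length at least $2$, so $x\le\tilde y$ and hence $xc\le\tilde yc$. But $x$ lies in the set $\Omega$ of the pair $(xt,v)$. This contradicts Lemma~\ref{shape}(3).
\end{proof}

\begin{example}\label{ex}
Let $m=4$, $n=2$ and $w=abacaba$. The non-empty arcs of $y=abac$ on $W_{ab}$ are $\{e,b\}$, $\{a,ab\}$, $\{ba\}$ and $\{aba\}$. The set $g[e,aba]$ is the complement of $\{b,ba\}$ for $g=aba$, and the complement of $\{e,a\}$ for $g=abab$. By Lemma~\ref{count} we have $\delta(aba,w)=0$ and $\delta(abab,w)=1$. So $P_{aba,w}\ne1$, and the neighbours in Conjecture~\ref{conj} are needed.
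\end{example}

\section{Kac--Moody groups}\label{appl}

In this section we combine the Main Theorem with the following results. The rank of a reflection subgroup means the number of its canonical Coxeter generators.

\begin{theorem}\label{quoted}
\begin{enumerate}
\item \textup{(\cite{GG})} Conjecture~\ref{conj} holds for a crystallographic Coxeter group if it holds for all of its reflection subgroups of rank three.
\item \textup{(\cite{BG1,GG,BG2})} It holds for finite Weyl groups and in type $\widetilde A_2$.
\end{enumerate}
\end{theorem}

\subsection{Reflection subgroups of rank three}

\begin{proof}[Proof of Theorem~\ref{KM}]
Let $H\subset W$ be a reflection subgroup of rank three. It is again crystallographic. If one of its labels is $\infty$, the Main Theorem applies. If the labels are $(2,2,j)$ with $j$ finite, $(2,3,3)$, $(2,3,4)$ or $(3,3,3)$, then Theorem~\ref{quoted}(2) applies. The remaining thirteen triples are those in the statement. So the first claim follows from Theorem~\ref{quoted}(1).

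For the second claim, suppose that $H$ has one of the thirteen triples as its labels. Then $H$ is irreducible and infinite, and it has a label $4$ or $6$. Its generators and their pairwise products have finite order, so each action of $H$ on a tree has a fixed point (cf.~\cite[I.6.5]{Se}).

If $s,t\in S$ generate an infinite group, then $W$ is an amalgamated product of $W_{S\setminus\{s\}}$ and $W_{S\setminus\{t\}}$. So a conjugate of $H$ lies in one of these. Repeating this step, we find a conjugate of $H$ in a $2$-spherical standard parabolic subgroup. As $H$ is irreducible and generated by reflections, this conjugate lies in an irreducible component $W_I$.

The group $W_I$ is infinite. It is not simply laced either. Indeed, a finite subgroup of $W_I$ is conjugate into a finite standard parabolic subgroup, and in a simply laced finite Weyl group a product of two reflections has order at most $3$.
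\end{proof}

\subsection{Arbitrary coefficients}

Suppose that the Bruhat graph of $[e,w]$ is labelled by non-zero vectors over a field, and that the labels at each vertex are pairwise linearly independent. Suppose further that the global sections of its Braden--MacPherson sheaf $\mathcal B$ are self-dual of degree $\ell(w)$. Fiebig proved in \cite{Fi} that the stalk $\mathcal B^x$ then has rank one if and only if every $g\in[x,w]$ lies on exactly $\ell(w)$ edges. So our results carry over to such sheaves in any characteristic.

\begin{corollary}
Let $W$ be one of the groups covered by the Main Theorem or by Theorem~\ref{KM}, and let $\mathcal B$ be as above. Then $\mathcal B^x$ has rank one if and only if $x$ and each of its upper neighbours lie on exactly $\ell(w)$ edges.
\end{corollary}

\end{document}
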